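\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\bB}{{\mathbf{B}}}
\newcommand{\bb}{{\mathbf{b}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notn}[thm]{Notation}

\begin{document}

\title[Cyclic blocks of special linear and unitary groups]
{On the cyclic blocks of special linear and unitary groups: a short proof of a
theorem of Hiss and Lassueur}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Cyclic blocks, endo-permutation modules, special unitary groups,
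Steinberg character}
\subjclass[2020]{Primary 20C20, 20C33}

\begin{abstract}
One of Linckelmann's invariants for the source algebra of a cyclic
$p$-block~$\bB$ is an endo-permutation module $W(\bB)$. Hiss and Lassueur have
listed the possibilities for this module in the central quotients of
$\SL_n^\varepsilon(q)$, where $p$ is an odd prime dividing $q-\varepsilon$. We
give a short proof of their theorem, in which $W(\bB)$ is found by counting
pairs of equal eigenvalues modulo~$2$. The proof yields a smaller list, and we
show that all of its members occur.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

Throughout, $p$ is an odd prime, $k$ is an algebraically closed field of
characteristic~$p$, and blocks are $p$-blocks. If a block $\bB$ has a cyclic
defect group $D$ of order $p^l>1$, then its source algebra is described by its
Brauer tree, with planar embedding and signs, and by an endo-permutation
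$kD$-module $W(\bB)$; see Linckelmann~\cite{Li96}. The candidates for $W(\bB)$
are modules $W_D(A)$ indexed by the subsets $A$ of $\{1,\ldots,l-1\}$. We recall
the definitions in Section~\ref{sec:Prelim}, and index the notation in
Section~\ref{sec:Glossary}.

Hiss and Lassueur study $W(\bB)$ for quasisimple groups in
\cite{HL24,HL25,HL26a,HL26b}. Our aim is a short proof of the main theorem
of~\cite{HL26a}, in the following sharper form. We write $\SL_n^{1}(q)=\SL_n(q)$
and $\SL_n^{-1}(q)=\SU_n(q)$, and $[a,b]$ for the set of integers $i$ with
$a\leq i\leq b$.

\begin{thm}\label{MainI}
Let $n\geq2$, let $\varepsilon\in\{1,-1\}$, and let $q$ be a prime power with
$p\mid q-\varepsilon$. Let $\bar{\bB}$ be a block of a central quotient of
$\SL_n^\varepsilon(q)$ whose defect group $\bar D$ is cyclic of order $p^l>1$.
Write $W(\bar{\bB})\cong W_{\bar D}(A)$ with $A\subseteq[1,l-1]$.

{\rm (a)} If $\varepsilon=1$, then $A=\emptyset$, that is, $W(\bar{\bB})\cong k$.

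{\rm (b)} If $\varepsilon=-1$ and $p\equiv-1\pmod 4$, then one of the following
holds.
\begin{itemize}
\item[(i)] $|A|\leq1$;
\item[(ii)] $A=[a,b]$, where $1\leq a\leq b\leq l-1$ and $a+b\geq l-1$;
\item[(iii)] $A=[a,l-1]\setminus\{l-a\}$, where $1\leq a\leq l/2$;
\item[(iv)] $A=\{l-a\}\cup[a,l-1]$, where $l/2<a\leq l-1$.
\end{itemize}

{\rm (c)} If $\varepsilon=-1$ and $p\equiv1\pmod 4$, then $|A|\leq1$.
\end{thm}

This contains \cite[Theorem~1.1]{HL26a}, which allows an arbitrary interval in
place of (i) and~(ii).

The proof in \cite{HL26a} starts from the centralizer in $\GL_n^\varepsilon(q)$
of a lift $t$ of a generator of~$\bar D$, and analyzes the possible minimal
polynomials of~$t$. It then carries blocks up to a larger centralizer, using
theorems of Harris--Kn\"orr and Cabanes--Enguehard. Finally it computes $A$
separately for minimal polynomials with one, two and three irreducible factors,
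using the results of~\cite{HL25} on regular blocks and on general linear and
unitary groups.

Our proof is given in Section~\ref{sec:Analysis}. It starts from the centralizer
$\tilde H$ of a lift of an element of order $p$ of~$\bar D$, and rests on three
observations. First, all elements of order $p$ in the lifted defect group are
central in~$\tilde H$. This forces the relevant block of $\tilde H$ to come from
a maximal torus. Secondly, a congruence for the Steinberg character shows that
\[
A=\{\,i\in[1,l-1]\mid\varepsilon^{N(u_i)}\neq\varepsilon^{N(u_{i+1})}\,\},
\qquad u_i=t^{p^{l-i}},
\]
where $N(u)$ is the number of pairs of equal eigenvalues of~$u$. No case
distinction is needed for this formula, and it gives (a) at once. Thirdly, the
restrictions on the torus that lead to (b) and (c) follow from one inequality,
which compares the order of $\bar D$ with the exponent of the torus.

Several ingredients are due to Hiss and Lassueur. In~\cite{HL24}, building on
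work of Dade~\cite{Da66} and Puig~\cite{Pu88}, they read off $W(\bB)$ from signs
of character values. In~\cite{HL25} they obtain these signs from
Deligne--Lusztig characters. The group $\tilde H$, the tori with at most three
factors, and the description of $A$ by symmetric differences all appear
in~\cite{HL26a}. However, we use no result of \cite{HL25} or~\cite{HL26a}.
Besides general block theory, we quote only the Fong--Srinivasan classification
of blocks~\cite{FS82} and standard properties of the Deligne--Lusztig and
Steinberg characters.

The examples in Section~\ref{sec:Synthesis}, adapted from
\cite[Section~4]{HL26a}, show that the list cannot be shortened.

\begin{thm}\label{MainII}
Let $l\geq1$ and $A\subseteq[1,l-1]$. Suppose that $|A|\leq1$, or that
$p\equiv-1\pmod4$ and $A$ is as in {\rm Theorem~\ref{MainI}(b)}. Then some
central quotient of a group $\SU_n(q)$ with $p\mid q+1$ has a block $\bar{\bB}$
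with cyclic defect group $\bar D$ of order $p^l$ and
$W(\bar{\bB})\cong W_{\bar D}(A)$.
\end{thm}

\begin{rem}
Theorem~1.2 of \cite{HL26a}, in the version of January 2026, asserts that every
interval occurs when $p\equiv-1\pmod4$. This needs amending for $l\geq5$, since
Theorem~\ref{MainI} then excludes $A=\{1,2\}$. The condition $a+b\geq l-1$ is
implicit in the body of that paper: it corresponds to the hypothesis $a_2\leq a$
of \cite[Proposition~4.3]{HL26a}.
\end{rem}

\section{Preliminaries}\label{sec:Prelim}

Let $X$ be a finite group. We use two standard facts; see
\cite[Theorems~9.2, 9.9, 9.10 and~9.26]{Na98}.

\begin{itemize}
\item[(B1)] Let $M\unlhd X$ and let $\bB$ be a block of~$X$. The defect groups
of the blocks of $M$ covered by $\bB$ are exactly the intersections of $M$ with
the defect groups of~$\bB$. The restriction to $M$ of any character in
$\Irr(\bB)$ has a constituent in each block covered by~$\bB$.
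\item[(B2)] Let $Y\leq Z(X)$. Each block $\bar{\bB}$ of $X/Y$ is dominated by a
unique block $\bB$ of~$X$, and $\Irr(\bar{\bB})$ consists of the characters in
$\Irr(\bB)$ with $O_p(Y)$ in their kernel. The defect groups of $\bB$ are the
Sylow $p$-subgroups of the preimages of those of~$\bar{\bB}$. If $Y$ is a
$p$-group, every block of $X$ dominates a block of~$X/Y$.
\end{itemize}

For the rest of this section, $\bB$ is a block of $X$ with a cyclic defect group
$D$ of order $p^l>1$. Let $D_i=\langle u_i\rangle$ be the subgroup of order
$p^i$ of~$D$, and put $\Lambda:=[1,l-1]$. For
$A=\{i_1<\cdots<i_m\}\subseteq\Lambda$, put
\[
W_D(A):=\Omega_{D/D_{i_1}}\circ\cdots\circ\Omega_{D/D_{i_m}}(k),
\]
where $\Omega_{D/D_i}$ is the Heller operator relative to~$D_i$. A Brauer
correspondent of $\bB$ in $C_X(D_1)$ is a nilpotent block with defect group~$D$.
Its unique simple module has vertex~$D$, and $W(\bB)$ is the source of this
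module. We have $W(\bB)\cong W_D(A)$ for a unique $A\subseteq\Lambda$; see
\cite[Subsections~2.4 and~3.1]{HL24}.

The module $W_D(A)$ has a unique lift to an endo-permutation lattice of
determinant one. The character of this lattice takes non-zero integer values.
Its sign $\omega(u)$ at $u\in D$ is given by
\begin{equation}\label{Signs}
\omega(u_i)=(-1)^{|\{j\in A\,\mid\,j<i\}|};
\end{equation}
see \cite[Lemma~3.2]{HL24}. Indeed, each operator $\Omega_{D/D_j}$ in the
definition replaces a character by its complement in the regular character of
$D/D_j$, and so reverses the signs outside~$D_j$.

The next two lemmas are variants of \cite[Corollary~4.4 and Lemma~3.3]{HL24}.

\begin{lem}\label{Normal}
Suppose that $D_1\leq Z(X)$ and $D\leq M\unlhd X$. Then $\bB$ covers a block
$\bb$ of $M$ with defect group~$D$, and $W(\bb)\cong W(\bB)$.
\end{lem}
\begin{proof}
The block $\bb$ exists by (B1). By Clifford's theorem, the simple $\bb$-module
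is a summand of the restriction of the simple $\bB$-module. So $W(\bb)$ is a
summand of $\Res^X_D\Ind_D^XW(\bB)$ with vertex~$D$. By Mackey's formula it is
an $N_X(D)$-conjugate of $W(\bB)$. As indecomposable $kD$-modules of equal
dimension are isomorphic, we are done.
\end{proof}

\begin{lem}\label{Criterion}
Suppose that $D_1\leq Z(X)$ and that $\chi\in\Irr(\bB)$ takes non-zero rational
values on~$D$. Then $W(\bB)\cong W_D(A)$ with
\[
A=\{\,i\in\Lambda\mid\chi(u_i)\chi(u_{i+1})<0\,\}.
\]
\end{lem}
\begin{proof}
Let $\omega$ be the sign function of $W(\bB)$. Fix a maximal $\bB$-Brauer pair
$(D,e)$, and for $v\in D$ let $(v,e_v)$ be the Brauer element contained in it.
As $\bB$ is nilpotent, Puig's theorem \cite[Theorem~(52.8)]{Th95} applies: each
$e_v$ has a single irreducible Brauer character, and there is
$\lambda\in\Irr(D)$ such that the corresponding generalized decomposition number
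of $\chi$ is $\omega(v)\lambda(v)$ for all $v\in D$.

Let $1\neq u\in D$. Every $\bB$-Brauer element is conjugate to some $(v,e_v)$,
so Brauer's second main theorem gives
\[
\chi(u)=\omega(u)\sum_v m_v\lambda(v)
\]
with integers $m_v\geq0$, where $v$ runs through the $X$-conjugates of $u$
in~$D$. Each such $v$ is a power $u^j$, and $j\equiv1\pmod p$ because $D_1$ is
central. Hence $\chi(u)\in\zeta\,\mathbb{Q}(\zeta^p)$ for $\zeta:=\lambda(u)$.
As $\chi(u)$ is rational and non-zero, $\zeta\in\mathbb{Q}(\zeta^p)$. Since
$\zeta$ has $p$-power order and $p$ is odd, $\zeta=1$. Thus $\chi(u)$ has sign
$\omega(u)$, and the claim follows from~\eqref{Signs}.
\end{proof}

\section{Analysis}\label{sec:Analysis}

This section contains the proof of Theorem~\ref{MainI}.

\subsection{The groups}\label{Groups}

\begin{notn}\label{NotI}
Let $n,\varepsilon,q$ be as in Theorem~\ref{MainI}. Let $r$ be the prime
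dividing~$q$, and let $\mathbb{F}$ be an algebraic closure of~$\mathbb{F}_q$.

(i) Put $Q:=\varepsilon q$, and read $\GL_m(-q^d)$ as $\GU_m(q^d)$, taken with
respect to an orthonormal basis. Put $\tilde G:=\GL_n(Q)$ and
$G:=\SL_n^\varepsilon(q)$.

(ii) Let $\nu$ be the $p$-adic valuation and put $a:=\nu(Q-1)\geq1$. As $p$ is
odd, we have
\begin{equation}\label{Valuation}
\nu(Q^m-1)=a+\nu(m)\qquad\text{for all }m\geq1.
\end{equation}
Let $\mu$ be the subgroup of order $p^a$ of $\mathbb{F}^\times$.

(iii) An \emph{orbit} is an orbit of the permutation $\xi\mapsto\xi^Q$ of
$\mathbb{F}^\times$. We write $\xi\sim\eta$ if $\xi$ and $\eta$ lie in the same
orbit, and $d(\xi)$ for the length of the orbit of~$\xi$.

(iv) If $x\in\tilde G$ is semisimple with eigenvalues $\xi_1,\ldots,\xi_n$, then
$N(x)$ is the number of pairs $i<j$ with $\xi_i=\xi_j$.
\end{notn}

We recall the centralizers of semisimple elements $x\in\tilde G$; see
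\cite[Section~1]{FS82}. The eigenvalues of $x$ fall into orbits, say of lengths
$n_1,\ldots,n_h$ and with multiplicities $m_1,\ldots,m_h$. Then
\begin{equation}\label{Centralizer}
C_{\tilde G}(x)\cong\GL_{m_1}(Q^{n_1})\times\cdots\times\GL_{m_h}(Q^{n_h}).
\end{equation}
Here each eigenvalue $\xi$ of an element of the $j$th factor contributes the
eigenvalues $\xi,\xi^Q,\ldots,\xi^{Q^{n_j-1}}$ on $\mathbb{F}^n$. Since
$N(x)=\sum_jn_j\binom{m_j}{2}$, we have $|C_{\tilde G}(x)|_r=q^{N(x)}$.

For each partition of $n$ into parts $n_1,\ldots,n_h$ there is a maximal torus
$T=\prod_j\GL_1(Q^{n_j})$ of~$\tilde G$, said to be of \emph{type}
$(n_1,\ldots,n_h)$. We write its elements as $x=(x_1,\ldots,x_h)$, where
$x_j\in\mathbb{F}^\times$ has order dividing $Q^{n_j}-1$. The eigenvalues of $x$
are given by the rule above. In particular, the determinant on the $j$th factor
is $x_j\mapsto x_j^{(Q^{n_j}-1)/(Q-1)}$, and it maps this factor onto
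$\det(\tilde G)$.

Put $a_j:=\nu(n_j)$. By~\eqref{Valuation}, $O_p(T)=P_1\times\cdots\times P_h$
with $P_j$ cyclic of order $p^{a+a_j}$. As $\det(P_j)=\mu$ for each~$j$, any
$h-1$ coordinates $x_j\in P_j$ of an element of $G\cap O_p(T)$ can be prescribed
freely, and
\begin{equation}\label{Order}
|G\cap O_p(T)|=p^{(h-1)a+a_1+\cdots+a_h}.
\end{equation}

We need the following classical results on characters.

\begin{thm}\label{Quoted}
Let $X$ be a direct product of groups of the form $\GL_m(Q^d)$, and let $\St$ be
its Steinberg character.

{\rm (a)} If $s\in X$ is a semisimple $p'$-element, the Lusztig series
$\mathcal{E}(X,s)$ lies in a single block $\bB_s$, and a Sylow $p$-subgroup of
$C_X(s)$ is a defect group of~$\bB_s$. Every block of $X$ has this form.

{\rm (b)} If $C_X(s)$ is a maximal torus~$T$, then $\mathcal{E}(X,s)$ consists
of one character $\psi=\pm R_T^X(\theta)$, where $\theta\in\Irr(T)$ has the same
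order as~$s$. Moreover, $\psi\cdot\St=\Ind_T^X(\theta)$.

{\rm (c)} If $u\in X$ is semisimple, then $\St(u)=\pm|C_X(u)|_r$.
\end{thm}

All three statements reduce to the case of one factor. Part~(a) is the case
$Q\equiv1\pmod p$ of the classification in \cite[Sections~3, 5 and~7]{FS82}; see
also~\cite{Br86}. In this case the cores in the label of a block are $1$-cores,
hence empty. For (b) and~(c) see \cite[Theorem~6.8 and Proposition~7.3]{DL76}
and \cite[Theorem~6.5.9]{Ca85}.

\subsection{The blocks and their defect groups}

\begin{notn}\label{NotII}
(i) Let $Y\leq Z(G)$, and let $\bar{\bB}$ be a block of $\bar G:=G/Y$ with cyclic
defect group $\bar D$ of order $p^l>1$. Write $W(\bar{\bB})\cong W_{\bar D}(A)$
with $A\subseteq\Lambda=[1,l-1]$.

(ii) Let $t\in G$ be a $p$-element whose image generates~$\bar D$. Put
$D:=\langle t\rangle O_p(Y)$. This is the Sylow $p$-subgroup of the preimage
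of~$\bar D$.

(iii) From now on, $u_i:=t^{p^{l-i}}$ for $1\leq i\leq l$. The image $\bar u_i$
of $u_i$ in $\bar D$ has order~$p^i$.
\end{notn}

\begin{prop}\label{Key}
There is a maximal torus $T$ of $\tilde G$ with $D=G\cap O_p(T)$, and
\[
A=\{\,i\in\Lambda\mid\varepsilon^{N(u_i)}\neq\varepsilon^{N(u_{i+1})}\,\}.
\]
\end{prop}
\begin{proof}
Put $\tilde H:=C_{\tilde G}(u_1)$, $H:=G\cap\tilde H$ and $\bar H:=H/Y$. Then
$\bar H$ contains~$\bar D$. It is normal in $C_{\bar G}(\bar u_1)$, being the
kernel of the homomorphism $C_{\bar G}(\bar u_1)\to Y$, $gY\mapsto[g,u_1]$.
Apply Lemma~\ref{Normal} to a Brauer correspondent of $\bar{\bB}$ in
$C_{\bar G}(\bar u_1)$. We obtain a block $\bar{\bb}$ of $\bar H$ with defect
group $\bar D$ and $W(\bar{\bb})\cong W(\bar{\bB})$.

By (B2), the block $\bb$ of $H$ dominating $\bar{\bb}$ has defect group~$D$.
By~\eqref{Centralizer}, Theorem~\ref{Quoted} applies to~$\tilde H$. Let $\bB_s$
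be a block of $\tilde H$ covering~$\bb$. By (B1), after conjugating $s$ in
$\tilde H$, we have $D=G\cap P$ for a Sylow $p$-subgroup $P$ of
\[
T:=C_{\tilde H}(s)=C_{\tilde G}(u_1s).
\]

We claim that $T$ is a maximal torus. Every element of order $p$ in $D$ lies in
$\langle u_1\rangle Y\leq Z(\tilde H)$, since $\bar D$ is cyclic. Every
$p$-element of $G\cap T$ is $T$-conjugate to an element of $G\cap P=D$. Hence
all elements of order $p$ in $G\cap T$ are central in~$T$. Now decompose $T$ as
in~\eqref{Centralizer}, and let $\zeta\in\mu$ have order~$p$. A factor with
$m_j\geq2$ would contain $\diag(\zeta,\zeta^{-1},1,\ldots,1)$, which has
order~$p$, lies in~$G$, and is not central in~$T$. So all $m_j$ equal~$1$. This
proves the claim, and also that $D=G\cap O_p(T)$.

Let $\psi\in\Irr(\bB_s)$ and $\theta\in\Irr(T)$ be as in
Theorem~\ref{Quoted}(b), and let $u\in D$. As $\theta$ is trivial on
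$p$-elements, $\psi(u)\St(u)=\Ind_T^{\tilde H}(\theta)(u)$ is the number of
fixed points of $u$ on $\tilde H/T$, which is positive. Thus $\psi(u)$ is a
positive rational multiple of the non-zero integer $\St(u)$.

By (B1), the restriction of $\psi$ to $H$ has a constituent $\chi\in\Irr(\bb)$.
Since $\det(T)=\det(\tilde G)$, we have $\tilde H=HT$. So all constituents of
this restriction are $T$-conjugates of~$\chi$. They agree on~$D$, because $T$
centralizes~$D$. Therefore $\chi(u)$, too, is a positive rational multiple of
$\St(u)$ for all $u\in D$. In particular, each element of $O_p(Y)$ acts in the
representation affording $\chi$ as a rational root of unity of odd order, hence
trivially. By (B2), $\chi\in\Irr(\bar{\bb})$. Lemma~\ref{Criterion}, applied to
$\bar H$ and $\bar{\bb}$, now gives
\[
A=\{\,i\in\Lambda\mid\St(u_i)\St(u_{i+1})<0\,\}.
\]

As $u_1$ is a power of $u_i$, we have $C_{\tilde H}(u_i)=C_{\tilde G}(u_i)$. So
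$\St(u_i)=\sigma_iq^{N(u_i)}$ with $\sigma_i=\pm1$, by Theorem~\ref{Quoted}(c).
Since $u_i$ is a $p$-element,
\[
\sigma_iq^{N(u_i)}=\St(u_i)\equiv\St(1)=q^{N(u_1)}\pmod p.
\]
As $q\equiv\varepsilon\pmod p$ and $p$ is odd, it follows that
$\sigma_i=\varepsilon^{N(u_1)+N(u_i)}$. This gives the formula for~$A$.
\end{proof}

Theorem~\ref{MainI}(a) is now proved.

\subsection{Computing the invariants}\label{Computing}

Assume from now on that $\varepsilon=-1$.

\begin{notn}\label{NotIII}
(i) Let $T$ be any maximal torus of $\tilde G$ with $D=G\cap O_p(T)$. Let
$(n_1,\ldots,n_h)$ be its type, ordered so that $a_1\geq\cdots\geq a_h$. Write
$u_i=(u_{i,1},\ldots,u_{i,h})$.

(ii) For $1\leq j\leq h$ and $j<j'\leq h$, put
\begin{align*}
I_j&:=\{\,i\in\Lambda\mid u_{i+1,j}\notin\mu\,\},\\
S_{jj'}&:=\{\,i\in\Lambda\mid u_{i,j}\sim u_{i,j'}\text{ and }
u_{i+1,j}\not\sim u_{i+1,j'}\,\}.
\end{align*}

(iii) We add subsets of $\Lambda$ by symmetric difference. Thus, for an
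integer~$m$, the multiple $mS$ is $S$ if $m$ is odd and $\emptyset$ if $m$ is
even.
\end{notn}

We have $u_i=u_{i+1}^p$, and taking $p$th powers preserves both $\mu$ and the
relation~$\sim$. Hence each $I_j$ is empty or an interval ending at $l-1$, and
each $S_{jj'}$ has at most one element.

\begin{lem}\label{Parity}
We have
\[
A=\frac{p-1}{2}\sum_jn_jI_j+\sum_{j<j'}n_jn_{j'}S_{jj'}.
\]
\end{lem}
\begin{proof}
Let $x\in O_p(T)$. The coordinate $x_j$ contributes $d(x_j)$ distinct
eigenvalues, each $n_j/d(x_j)$ times. So
\[
N(x)=\sum_j\frac{n_j}{2}\Bigl(\frac{n_j}{d(x_j)}-1\Bigr)
+\sum_{\substack{j<j'\\ x_j\sim x_{j'}}}\frac{n_jn_{j'}}{d(x_j)}.
\]
By~\eqref{Valuation}, $d(x_j)=\max\{1,|x_j|/p^a\}$, which is odd. Replace $x$
by~$x^p$. The $j$th term of the first sum is unchanged if $x_j\in\mu$. Otherwise
it increases by $\frac{p-1}{2}n_j^2/d(x_j)$, which has the parity of
$\frac{p-1}{2}n_j$. Each term of the second sum has the parity of $n_jn_{j'}$.
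No term of this sum disappears, and new terms appear for the pairs with
$x_j\not\sim x_{j'}$ and $x_j^p\sim x_{j'}^p$. Now take $x=u_{i+1}$ and apply
Proposition~\ref{Key}.
\end{proof}

\begin{lem}\label{Shapes}
We have $h\leq3$, and the following statements hold.

{\rm (a)} If $h=2$ and $a_1=a_2$, then $I_1=I_2$.

{\rm (b)} If $h=2$ and $a_1>a_2$, then $l=a+a_1$ and $a_2\leq a$. Moreover,
$I_1=[a,l-1]$, $I_2=[l-a_2,l-1]$ and $S_{12}=\emptyset$.

{\rm (c)} If $h=3$, then $l=a+a_1$, $I_1=[a,l-1]$ and
$S_{23}=\{l-a\}\cap\Lambda$. The sets $I_2$, $I_3$, $S_{12}$ and $S_{13}$ are
empty.
\end{lem}
\begin{proof}
We may assume that $h\geq2$. We first show that
\begin{equation}\label{Ij}
I_j=[l-a_j,l-1]\cap\Lambda .
\end{equation}
If $a_j=0$, both sides are empty. If $a_j>0$, then
$D=\langle t\rangle O_p(Y)$ projects onto the cyclic group~$P_j$, whereas
$O_p(Y)$ projects into its proper subgroup~$\mu$. So $t_j$ has order
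$p^{a+a_j}$, which gives~\eqref{Ij}. This proves~(a).

Let $|O_p(Y)|=p^y$, so that $|D|=p^{l+y}$. The cyclic group $\bar D$ has order
at most the exponent of $O_p(T)$, so $l\leq a+a_1$. Together
with~\eqref{Order} and $|Z(G)|=\gcd(n,q+1)$, this yields
\begin{equation}\label{Inequality}
(h-2)a+a_2+\cdots+a_h\ \leq\ y\ \leq\ \min\{a,\nu(n)\},
\end{equation}
with equality on the left if and only if $l=a+a_1$. Hence $h\leq3$.

In~(b) we have $\nu(n)=a_2$, so \eqref{Inequality} forces $y=a_2\leq a$. In~(c)
it forces $a_2=a_3=0$ and $y=a$. In both cases $l=a+a_1$, and \eqref{Ij} gives
the sets~$I_j$. If moreover $a_1>a_2$, then $|t_1|=p^l>|t_j|$ for $j>1$. So
$u_{i,1}$ and $u_{i,j}$ have different orders for all $i\geq1$, and
$S_{1j}=\emptyset$. This proves~(b).

Let $h=3$. The map $x\mapsto x_2x_3^{-1}$ induces a surjective homomorphism
$\bar D\to\mu$, whose kernel has order $p^{l-a}$. On $\mu$ the relation $\sim$
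is equality. Thus $u_{i,2}\sim u_{i,3}$ if and only if $i\leq l-a$, and
$S_{23}=\{l-a\}\cap\Lambda$. If $a_1>0$, we have already seen that $S_{12}$ and
$S_{13}$ are empty. If $a_1=0$, then $l=a$, so $S_{23}$ is empty, and by
symmetry so are $S_{12}$ and~$S_{13}$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{MainI}(b)} and {\rm(c)}]
Lemmas~\ref{Parity} and~\ref{Shapes} leave the following possibilities for a
non-empty set~$A$. In the second row we use that $n_1+n_2$ and $n_1n_2$ are not
both odd.
\[
\begin{array}{l|l}
\text{torus}&A\\ \hline
h=1&I_1\\
h=2,\ a_1=a_2&I_1,\quad S_{12}\\
h=2,\ a_1>a_2&I_1,\quad I_2,\quad I_1+I_2\\
h=3&I_1,\quad S_{23},\quad I_1+S_{23}
\end{array}
\]
Each $S_{jj'}$ satisfies~(i), and each non-empty $I_j$ satisfies~(ii). In the
third row, $I_1+I_2=[a,l-1-a_2]$ satisfies~(ii), as $a_2\leq a$. In the fourth
row, $I_1+S_{23}$ is empty if $a=l$, and otherwise equals $[a,l-1]+\{l-a\}$,
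which satisfies (iii) or~(iv). This proves~(b).

If $p\equiv1\pmod4$, the sets $I_j$ do not contribute in Lemma~\ref{Parity}. At
most one of the sets $S_{jj'}$ is non-empty, so $|A|\leq1$. This proves~(c).
\end{proof}

\section{Synthesis}\label{sec:Synthesis}

We keep the notation of Subsection~\ref{Groups}, with $\varepsilon=-1$. One
lemma supplies all the blocks needed for Theorem~\ref{MainII}.

\begin{lem}\label{Existence}
Let $q\geq5$, and let $T$ be a maximal torus of $\tilde G$ whose type has
pairwise distinct parts. Put $D:=G\cap O_p(T)$ and let $Y\leq O_p(Z(G))$. Then
$G/Y$ has a block with defect group $D/Y$.
\end{lem}
\begin{proof}
Let $s=(s_1,\ldots,s_h)\in T$, where $s_j$ generates the $p'$-part of the $j$th
factor. Put $d:=d(s_j)$, a divisor of~$n_j$, and suppose that $m:=n_j/d\geq2$.
The $p'$-part of $Q^{n_j}-1$ divides $Q^d-1$, so \eqref{Valuation} gives
\[
m\geq p^{\nu(m)}=\Bigl|\frac{Q^{dm}-1}{Q^d-1}\Bigr|
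\geq\frac{q^{dm}-1}{q^d+1}\geq q^{d(m-2)}(q^d-1)\geq4\cdot5^{m-2},
\]
which is false. So $d(s_j)=n_j$ for all~$j$. As the $n_j$ are distinct, $s$ has
$n$ distinct eigenvalues, and $C_{\tilde G}(s)=T$. By Theorem~\ref{Quoted}(a),
$O_p(T)$ is a defect group of a block of~$\tilde G$. Now apply (B1) and~(B2).
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{MainII}}]
Choose $\nu(q+1)$, the type of~$T$, and the order of $Y\leq Z(G)$ from the table
below, and let $n$ be the sum of the parts. In the first row $1\leq c\leq l$;
this covers the sets with $|A|\leq1$. The other two rows are for
$p\equiv-1\pmod4$. The second covers~(ii). The third, in which
$1\leq a\leq l-1$, covers (iii) and~(iv).
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
A&\nu(q+1)&\text{type of }T&|Y|\\ \hline
\{c\}\cap\Lambda&l&(2p^c-1,\ 1)&1\\
{[a,b]}&a&(p^{l-a},\ p^{l-1-b})&p^{l-1-b}\\
{[a,l-1]}+\{l-a\}&a&(p^{l-a},\ p^l-p^{l-a}-1,\ 1)&p^a
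\end{array}
\]
Dirichlet's theorem provides a prime $q\geq5$ with the required value of
$\nu(q+1)$. In each row the parts are odd and distinct, and the prescribed order
of $Y$ divides $\gcd(n,q+1)$. In the second row this uses $a\leq b$ and
$a+b\geq l-1$. By Lemma~\ref{Existence}, $G/Y$ has a block $\bar{\bB}$ with
defect group $D/Y$, and $|D/Y|=p^l$ by~\eqref{Order}.

In the first row, $D=\{(\xi,\xi^{1-2p^c})\mid\xi\in\mu\}$ is cyclic. The two
coordinates agree exactly if $|\xi|\leq p^c$. So $S_{12}=\{c\}\cap\Lambda$ and
$I_1=I_2=\emptyset$. By Lemma~\ref{Parity}, $W(\bar{\bB})$ is as required.

In the other two rows, $|P_1|=p^l>|P_j|$ for $j>1$. Choose $t\in D$ such that
$t_1$ generates~$P_1$. Then $t^{p^{l-1}}$ is non-trivial in the first coordinate
only, so it is not scalar. Hence $tY$ has order~$p^l$, and $D/Y$ is cyclic. All
coefficients in Lemma~\ref{Parity} are odd. By Lemma~\ref{Shapes}, the set
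attached to $\bar{\bB}$ is therefore $I_1+I_2=[a,b]$ in the second row, and
$I_1+S_{23}=[a,l-1]+\{l-a\}$ in the third.
\end{proof}

\section{Glossary}\label{sec:Glossary}

\begin{itemize}
\item $\Lambda$, $W_D(A)$, $W(\bB)$, $\omega$: Section~\ref{sec:Prelim}.
\item $Q$, $r$, $\tilde G$, $G$, $\nu$, $a$, $\mu$, $\sim$, $d(\xi)$, $N(x)$:
Notation~\ref{NotI}.
\item The type $(n_1,\ldots,n_h)$ of a torus, $a_j$, $P_j$:
Subsection~\ref{Groups}.
\item $\bB_s$, $\St$: Theorem~\ref{Quoted}.
\item $Y$, $\bar{\bB}$, $\bar D$, $D$, $t$, $u_i$: Notation~\ref{NotII}.
\item $I_j$, $S_{jj'}$, sums of subsets of $\Lambda$: Notation~\ref{NotIII}.
\end{itemize}

\end{document}
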